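\documentclass[12pt,reqno]{amsart}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,mathtools,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{example}{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\NN}{\mathbb Z_{\ge0}}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cc}{\mathbf c}
\newcommand{\vac}{\mathbf c^{\mathrm{vac}}}
\newcommand{\bal}{\mathbf c^{\mathrm{bal}}}
\newcommand{\MM}{\mathcal M}
\newcommand{\UU}{\mathcal U}
\newcommand{\E}{\mathsf E}

\title[The Ehrenpreis problem in type $A$]{The Ehrenpreis problem for Rogers--Ramanujan products of type $A_{r-1}$}
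\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Ehrenpreis asked for a proof, using only the products, that the first
Rogers--Ramanujan product dominates the second coefficientwise. We answer the
corresponding question in every rank. The Rogers--Ramanujan products
$P_{\cc}(q)$ of type $A_{r-1}$ and level $\ell$ are indexed by profiles $\cc$ of
cylindric partitions. For coprime $r$ and $\ell$, we prove the coefficientwise
inequalities
\[
 P_{\vac}(q)\preceq P_{\cc}(q)\preceq P_{\bal}(q),
\]
where $\vac$ and $\bal$ are the vacuum and balanced profiles. These follow from
a monotonicity theorem for finite products, valid at every level: among
aperiodic profiles, no coefficient decreases when the cyclic window sums of
$\cc$ are made more even. For the generating functions of cylindric partitions,
aperiodicity is not needed. The proof joins the two products by a chain of
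exchanges of two parts, read off from the level sets of a single polynomial.
\end{abstract}

\maketitle

\section{Introduction}

Our subject starts with the two Rogers--Ramanujan identities. In the usual
notation
\[
 (x;q)_L:=\prod_{j=0}^{L-1}(1-xq^j),\qquad
 (x_1,\ldots,x_k;q)_L:=\prod_{i=1}^k(x_i;q)_L\qquad(0\le L\le\infty),
\]
they read
\begin{equation}\label{eq:RR}
 \sum_{n\ge0}\frac{q^{n^2}}{(q;q)_n}=\frac1{(q,q^4;q^5)_\infty},\qquad
 \sum_{n\ge0}\frac{q^{n^2+n}}{(q;q)_n}=\frac1{(q^2,q^3;q^5)_\infty}.
\end{equation}
For power series $F$ and $F'$, write $F\preceq F'$ when $F'-F$ has nonnegative
coefficients. The two sums in \eqref{eq:RR} differ by
$\sum_{n\ge1}q^{n^2}/(q;q)_{n-1}$, and hence
\begin{equation}\label{eq:Ehrenpreis}
 \frac1{(q^2,q^3;q^5)_\infty}\preceq\frac1{(q,q^4;q^5)_\infty}.
\end{equation}
In 1987 Ehrenpreis asked for a proof of \eqref{eq:Ehrenpreis} that avoids the
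sums. The question led Andrews and Baxter~\cite{AB} to their motivated proof of
\eqref{eq:RR}, and Kadell~\cite{Kadell} answered it with an injection. Berkovich
and Garvan~\cite{BGa} proved a family of finite inequalities that includes
\begin{equation}\label{eq:BG}
 \frac1{(q^2,q^3;q^5)_L}\preceq\frac1{(q,q^4;q^5)_L}\qquad(L\ge1).
\end{equation}

Each family of identities of Rogers--Ramanujan type has its own Ehrenpreis
problem. Lepowsky and Zhu~\cite{LZ} treated the Andrews--Gordon identities
\cite{AndrewsAG,Gordon} starting from their products. Andrews~\cite{AndrewsAnti}
solved the problem for the little G\"ollnitz identities, and Berkovich and
Grizzell~\cite{BGr1,BGr2} found further families of inequalities.
Bridges~\cite{Bridges} solved it for products of Kanade and Russell.

\subsection{The problem in higher rank}
Fix integers $r,\ell\ge2$, called the rank and the level, and put $d:=r+\ell$. A
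\emph{profile} is a tuple $\cc=(c_0,\ldots,c_{r-1})\in\NN^r$ with sum $\ell$,
whose indices are read modulo $r$. Its \emph{window sums} are
\[
 w_{i,j}(\cc):=c_i+c_{i+1}+\cdots+c_{i+j-1}\qquad(0\le i<r,\ 1\le j<r).
\]
For $1\le L\le\infty$, define
\begin{equation}\label{eq:P}
 P_{\cc,L}(q):=\frac{(q^d;q^d)_L^{r-1}}{(q;q)_{dL}^{r-1}}
 \prod_{i=0}^{r-1}\prod_{j=1}^{r-1}\bigl(q^{j+w_{i,j}(\cc)};q^d\bigr)_L,
 \qquad P_{\cc}(q):=P_{\cc,\infty}(q).
\end{equation}
The series $P_{\cc}(q)$ are the Rogers--Ramanujan products of type $A_{r-1}$.
By Borodin's formula~\cite{Borodin}, the volume generating function of
cylindric partitions of profile $\cc$ is
\[
 C_{\cc}(q)=P_{\cc}(q)/(q;q)_\infty.
\]
When $\gcd(r,\ell)=1$, the $P_{\cc}(q)$ are the normalized irreducible
characters of the minimal model $W_r(r,r+\ell)$ (see Foda--Welsh~\cite{FW}).

Collecting the factors in \eqref{eq:P} gives
\begin{equation}\label{eq:rho}
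 P_{\cc,L}(q)=\prod_{m=1}^{d-1}\frac1{(q^m;q^d)_L^{\rho_{\cc}(m)-1}},\qquad
 \rho_{\cc}(m):=r-\#\{(i,j):j+w_{i,j}(\cc)=m\}.
\end{equation}
Call $\cc$ \emph{aperiodic} if no nontrivial cyclic rotation fixes it. By
Lemma~\ref{lem:beads}, this is exactly the condition that all exponents
$\rho_{\cc}(m)-1$ be nonnegative. The product then counts colored partitions
with congruence conditions on the parts, as in \eqref{eq:Ehrenpreis}. If
$\gcd(r,\ell)=1$, every profile is aperiodic.

The Ehrenpreis problem of type $A_{r-1}$ is to find the analogue of
\eqref{eq:Ehrenpreis} for these products and to prove it from the products
alone. For $r=3$, some comparisons can be read from known sum sides
\cite{ASW,CDU,Warnaar}. To our knowledge, no general inequality has been
formulated or proved for $r,\ell\ge3$, with or without sum sides.

Our answer uses the following relation. Recall that a vector \emph{majorizes}
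another vector of the same length and sum if, for every $k$, the sum of its $k$
largest entries is at least the corresponding sum for the other.

\begin{definition}\label{def:order}
For profiles of the same rank and level, write $\cc\trianglelefteq\cc'$ if
$(w_{i,j}(\cc))_{0\le i<r}$ majorizes $(w_{i,j}(\cc'))_{0\le i<r}$ for every
$1\le j<r$.
\end{definition}

Thus $\cc\trianglelefteq\cc'$ says that $\cc'$ is at least as even as $\cc$ at
every window length.

\begin{example}[Rogers--Ramanujan and Andrews--Gordon]
Let $r=2$ and $\ell=2k-1$. For $1\le i\le k$, we have
\[
 P_{(2k-i,\,i-1)}(q)=\prod_{\substack{m\ge1\\ m\not\equiv0,\pm i\ (\mathrm{mod}\ 2k+1)}}
 \frac1{1-q^m}.
\]
These profiles form a chain for $\trianglelefteq$ that increases with $i$. For
$k=2$, the relation $(3,0)\trianglelefteq(2,1)$ corresponds to
\eqref{eq:Ehrenpreis}.
\end{example}

The main result says that the finite products are monotone for this relation.

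\begin{theorem}\label{thm:main}
Let $r,\ell\ge2$, let $\cc\trianglelefteq\cc'$, and let $1\le L\le\infty$.
\begin{enumerate}
\item If $\cc$ and $\cc'$ are aperiodic, then
$P_{\cc,L}(q)\preceq P_{\cc',L}(q)$.
\item In all cases,
$P_{\cc,L}(q)/(q;q)_{dL}\preceq P_{\cc',L}(q)/(q;q)_{dL}$. In particular,
$C_{\cc}(q)\preceq C_{\cc'}(q)$.
\end{enumerate}
\end{theorem}

The extreme cases are the \emph{vacuum} and \emph{balanced} profiles
\begin{equation}\label{eq:extremeprofiles}
 \vac:=(\ell,0,\ldots,0),\qquad
 \bal:=\left(\left\lfloor\frac{(i+1)\ell}r\right\rfloor
             -\left\lfloor\frac{i\ell}r\right\rfloor\right)_{0\le i<r}.
\end{equation}
They take the roles of the second and first Rogers--Ramanujan products.

\begin{corollary}\label{cor:extremes}
Every profile satisfies $C_{\vac}(q)\preceq C_{\cc}(q)\preceq C_{\bal}(q)$. If
$\gcd(r,\ell)=1$, then
\begin{equation}\label{eq:extremes}
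 P_{\vac}(q)\preceq P_{\cc}(q)\preceq P_{\bal}(q).
\end{equation}
In both statements, the series of $\cc$ equals the lower or upper bound only
when $\cc$ is a rotation of $\vac$ or $\bal$, respectively.
\end{corollary}

Hence one irreducible module of $W_r(r,r+\ell)$ is the largest in every degree
at once, and one is the smallest. In rank three, only the entries of the
profile matter.

\begin{corollary}\label{cor:rankthree}
Let $r=3$. If $\cc$ majorizes $\cc'$ and the entries of $\cc'$ are not all
equal, then $P_{\cc,L}(q)\preceq P_{\cc',L}(q)$ for $1\le L\le\infty$.
\end{corollary}

\begin{remark}
Aperiodicity cannot be omitted from Theorem~\ref{thm:main}(1). We have
$(2,0)\trianglelefteq(1,1)$, but $P_{(2,0)}=1+q^2+\cdots$ and
$P_{(1,1)}=1+q+q^3+\cdots$. We do not classify the periodic pairs for which
part~(1) holds, and we do not claim a converse to the theorem.
\end{remark}

\subsection{The products of modulus seven}
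For $(r,\ell)=(3,4)$, the profiles $(4,0,0)$, $(3,1,0)$, $(2,2,0)$, $(2,1,1)$
form a chain. Corollary~\ref{cor:rankthree} therefore orders the four $A_2$
Rogers--Ramanujan products:
\begin{multline*}
 \frac1{(q^2,q^3,q^3,q^4,q^4,q^5;q^7)_L}
 \preceq\frac1{(q,q^2,q^3,q^4,q^5,q^6;q^7)_L}\\
 \preceq\frac1{(q,q^2,q^2,q^5,q^5,q^6;q^7)_L}
 \preceq\frac1{(q,q,q^3,q^4,q^6,q^6;q^7)_L}.
\end{multline*}
For instance, their coefficients of $q^6$ are $6$, $11$, $13$, and $17$. Each
product has six residues with sum $21$. No list of parts is therefore termwise
smaller than another, and the comparison theorem of Andrews~\cite{AndrewsAlder}
for such lists does not apply.

\subsection{Organization of the proof}
We record the parts of a product as a polynomial $X$, and write $\E[X]$ for the
product. The basic step replaces two parts by two others with the same sum.
Subtracting along a chain of products is the anti-telescoping method of
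Andrews~\cite{AndrewsAnti}, in the form used by Berkovich and
Grizzell~\cite{BGr2}. The steps themselves are the classical transfers of
majorization theory~\cite[Chapter~II]{HLP}. The difficulty is to choose a chain
whose members keep nonnegative exponents and enough small parts.

Section~\ref{sec:exchange} constructs such a chain whenever
\[
 X'-X=(1-q)^2G,\qquad G\succeq0.
\]
It gives $\E[X]\preceq\E[X']$ when two parts of size one are available.
Section~\ref{sec:beads} shows that $\cc\trianglelefteq\cc'$ produces such a
polynomial $G$. Profiles with at most two nonzero entries do not supply two
parts of size one, and Section~\ref{sec:two} treats them through a
factorization of $G$. The results are assembled in
Section~\ref{sec:conclusion}, and Section~\ref{sec:example} works through a
chain in rank four. The only partition inequality that we quote is
\eqref{eq:BG}, which is needed only when $d=5$.

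\section{Exchanges of parts in finite products}\label{sec:exchange}

This section proves a comparison theorem for arbitrary finite products.
Profiles play no part in it.

\subsection{A single exchange}
Let $\MM:=q\,\NN[q]$ and $[n]:=1+q+\cdots+q^{n-1}$. For
$X=\sum_mx_mq^m\in\MM$, put
\[
 \E[X]:=\prod_{m\ge1}(1-q^m)^{-x_m}.
\]
Then $\E[X+Y]=\E[X]\,\E[Y]$ and $\E[X]\succeq1$. We write $X\wedge Y$ for the
coefficientwise minimum.

For positive integers $\alpha,\beta$, say that $X\in\MM$ \emph{absorbs}
$(\alpha,\beta)$ if
\[
 (1-q^\alpha)(1-q^\beta)\,\E[X]\succeq0.
\]
This condition is symmetric in $\alpha$ and $\beta$, and it passes from $X$ to
every $Y\succeq X$. We need two sources of absorption.

\begin{lemma}\label{lem:absorb}
If $a\mid\alpha$ and $b\mid\beta$, then $q^a+q^b$ absorbs $(\alpha,\beta)$. The
polynomial $q+q^2+q^3$ absorbs $(1,h)$ for every $h\ge2$.
\end{lemma}
\begin{proof}
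In the first statement, the series in question is a product of two finite
geometric sums. This also gives the second statement for even $h$. For odd
$h\ge3$, we have
\[
 \frac{1-q^h}{(1-q^2)(1-q^3)}
 =\frac1{1-q^2}+\frac{q^3}{1-q^3}\cdot\frac{1-q^{h-3}}{1-q^2}\succeq0.\qedhere
\]
\end{proof}

For $X,Y\in\MM$, say that $Y$ arises from $X$ by an \emph{exchange of type}
$(\alpha,\beta)$ if
\begin{equation}\label{eq:exchange}
 Y-X=q^u(1-q^\alpha)(1-q^\beta)\qquad\text{for some }u\ge1.
\end{equation}
In words, the parts $u+\alpha$ and $u+\beta$ are replaced by $u$ and
$u+\alpha+\beta$. The change in the product has a closed form.

\begin{lemma}\label{lem:exchange}
Assume \eqref{eq:exchange}, and put
$Z:=X+q^u+q^{u+\alpha+\beta}=Y+q^{u+\alpha}+q^{u+\beta}$. Then
\begin{equation}\label{eq:difference}
 \E[Y]-\E[X]=q^u(1-q^\alpha)(1-q^\beta)\,\E[Z].
\end{equation}
In particular, $\E[X]\preceq\E[Y]$ if $X$ or $Y$ absorbs $(\alpha,\beta)$.
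\end{lemma}
\begin{proof}
Subtract $\E[X]=(1-q^u)(1-q^{u+\alpha+\beta})\E[Z]$ from
$\E[Y]=(1-q^{u+\alpha})(1-q^{u+\beta})\E[Z]$. The last assertion holds because
$Z\succeq X$ and $Z\succeq Y$.
\end{proof}

For finite $L\ge1$, put
\[
 \Lambda:=1+q^d+\cdots+q^{(L-1)d}.
\]
Multiplication by $\Lambda$ repeats a list of parts through $L$ periods. An
exchange can be repeated in the same way.

\begin{lemma}\label{lem:periods}
Suppose that $Y$ arises from $X$ by an exchange of type $(\alpha,\beta)$, and
that $X$ or $Y$ absorbs $(\alpha,\beta)$. Then
$\E[\Lambda X]\preceq\E[\Lambda Y]$.
\end{lemma}
\begin{proof}
In $\Lambda X=\sum_{k=0}^{L-1}q^{kd}X$, replace the summands $q^{kd}X$ by
$q^{kd}Y$ one at a time. Each replacement is an exchange of type
$(\alpha,\beta)$ within $\MM$. If $X$ absorbs $(\alpha,\beta)$, treat $k=0$
last, so that the polynomial before each exchange is $\succeq X$. Otherwise
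treat $k=0$ first, so that the polynomial after each exchange is $\succeq Y$.
In both cases Lemma~\ref{lem:exchange} applies at every step.
\end{proof}

\subsection{Layers}
We now break a general difference into exchanges. Let
$G=\sum_mg_mq^m\in\MM$. For an integer $t\ge1$, a \emph{layer of height} $t$ is
a maximal interval of integers contained in $\{m:g_m\ge t\}$. Layers of
different heights are regarded as different, even if their intervals agree.
Each $m$ lies in exactly $g_m$ layers.

Call a set $\UU$ of layers \emph{upper} if, for each $I\in\UU$, it contains
every higher layer whose interval lies in $I$. Put
\[
 G_\UU:=\sum_{I\in\UU}\sum_{m\in I}q^m.
\]
The next lemma shows that an upper set never removes a part common to the two
ends of the chain.

\begin{lemma}\label{lem:layers}
Let $X,X',G\in\MM$ satisfy $X'-X=(1-q)^2G$. For every upper set $\UU$ of layers
of $G$, we have
\[
 X_\UU:=X+(1-q)^2G_\UU\succeq X\wedge X'.
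\]
In particular, $X_\UU\in\MM$.
\end{lemma}
\begin{proof}
Write $G_\UU=\sum_mh_mq^m$ and $G-G_\UU=\sum_mf_mq^m$. Thus $f_m$ counts the
layers outside $\UU$ that contain $m$. For $m\ge0$, the coefficient of
$q^{m+1}$ in $X_\UU$ is
\begin{equation}\label{eq:twoforms}
 x_{m+1}+h_{m-1}-2h_m+h_{m+1}=x'_{m+1}+(f_m-f_{m-1})+(f_m-f_{m+1}).
\end{equation}
If $h_m=0$, the left side is at least $x_{m+1}$.

Suppose that $h_m>0$, and choose $I\in\UU$ containing $m$. Let $t$ be its
height. Let $n\in\{m-1,m+1\}$, and let $J\notin\UU$ be a layer of height $t'$
containing $n$. If $t'>t$, then $g\ge t$ on the interval $J\cup\{m\}$. The
maximality of $I$ would give $J\subseteq I$, and so $J\in\UU$. Hence
$t'\le t\le g_m$, and the maximality of $J$ gives $m\in J$. This proves
$f_n\le f_m$. The right side of \eqref{eq:twoforms} is therefore at least
$x'_{m+1}$.
\end{proof}

Adding a layer $\{u,\ldots,u+h-1\}$ to $\UU$ changes $X_\UU$ by
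\begin{equation}\label{eq:layerstep}
 (1-q)^2q^u[h]=q^u(1-q)(1-q^h).
\end{equation}
If the enlarged set is still upper, this is an exchange of type $(1,h)$.

\subsection{The comparison theorem}
Two parts of size one absorb every exchange. This gives the following
criterion.

\begin{theorem}\label{thm:comparison}
Let $X,X',G\in\MM$ satisfy $X'-X=(1-q)^2G$.
\begin{enumerate}
\item If $x_1\ge2$, then
\begin{equation}\label{eq:lowerbound}
 \E[X']-\E[X]\succeq G\cdot\E[(X\wedge X')-2q]\succeq0.
\end{equation}
\item If $x_1=1$, $x_2\ge1$, and $x'_1\ge2$, then $\E[X]\preceq\E[X']$.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) Since $x'_1=x_1+g_1$, we have $X\wedge X'\succeq2q$. Add the layers of $G$
one at a time, in order of decreasing height. Every set obtained is upper, so
we get a chain of exchanges from $X$ to $X'$. By \eqref{eq:difference} and
\eqref{eq:layerstep}, the layer $\{u,\ldots,u+h-1\}$ increases the product by
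$q^u[h]\,\E[Z-2q]$. Here $Z\succeq X\wedge X'$ by Lemma~\ref{lem:layers}. The
polynomials $q^u[h]$ sum to $G$, which proves \eqref{eq:lowerbound}.

(2) Now $g_1\ge1$. Let $v\ge1$ be the least index with $g_{v+1}<g_v$. Then
$0=g_0<g_1\le\cdots\le g_v$, so $G-q[v]\in\MM$. Moreover,
\[
 x_{v+1}=x'_{v+1}+(g_v-g_{v+1})+(g_v-g_{v-1})
\]
is at least one, and it is at least two when $v=1$. Since also $x_2\ge1$, the
polynomial
\[
 Y:=X+q(1-q)(1-q^v)=X+q-q^2-q^{v+1}+q^{v+2}
\]
belongs to $\MM$ and satisfies $Y\succeq2q$. Lemmas~\ref{lem:absorb}
and~\ref{lem:exchange} give $\E[X]\preceq\E[Y]$. Finally,
$X'-Y=(1-q)^2(G-q[v])$, so part~(1) gives $\E[Y]\preceq\E[X']$.
\end{proof}

\section{From window sums to parts}\label{sec:beads}

To apply Theorem~\ref{thm:comparison}, we interpret the exponents in
\eqref{eq:rho} and translate Definition~\ref{def:order} into the condition
$G\succeq0$. We then locate the extreme profiles.

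\subsection{Beads on a cycle}
Place beads on $\ZZ/d\ZZ$ at the positions
\[
 s_i:=i+c_0+\cdots+c_{i-1}\qquad(0\le i<r).
\]
Let $S$ be the set of these positions, and call the other positions holes. The
$i$th bead is followed by $c_i$ holes. Write $\nu(\cc)$ for the number of
nonzero entries of $\cc$.

\begin{lemma}\label{lem:beads}
For $1\le m<d$, we have
\begin{equation}\label{eq:beadhole}
 \rho_{\cc}(m)=\#\{s\in S:s+m\notin S\}.
\end{equation}
In particular, $\rho_{\cc}(1)=\nu(\cc)$. The profile $\cc$ is aperiodic if and
only if $\rho_{\cc}(m)\ge1$ for all $1\le m<d$.
\end{lemma}
\begin{proof}
The forward distance from the $i$th bead to the $(i+j)$th bead is
$j+w_{i,j}(\cc)$. The pairs counted in \eqref{eq:rho} therefore correspond to
the $s\in S$ with $s+m\in S$. This proves \eqref{eq:beadhole}. Its right side
vanishes exactly when $S+m=S$. Such a translation exists exactly when a
nontrivial rotation fixes $\cc$.
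\end{proof}

Define
\[
 R_{\cc}:=\sum_{m=1}^{d-1}\rho_{\cc}(m)q^m,\qquad X_{\cc}:=R_{\cc}-q[d-1].
\]
Then $R_{\cc}\in\MM$ for every profile, and $X_{\cc}\in\MM$ for aperiodic
profiles. For finite $L$, equation \eqref{eq:rho} becomes
\begin{equation}\label{eq:PE}
 \frac{P_{\cc,L}}{(q;q)_{dL}}=\frac{\E[\Lambda R_{\cc}]}{(q^d;q^d)_L},
 \qquad\text{and}\qquad
 P_{\cc,L}=\E[\Lambda X_{\cc}]\quad\text{if $\cc$ is aperiodic}.
\end{equation}

Majorization now supplies the polynomial required in
Section~\ref{sec:exchange}.

\begin{proposition}\label{prop:G}
If $\cc\trianglelefteq\cc'$, then there is a polynomial $G\in\MM$ with
\[
 R_{\cc'}-R_{\cc}=X_{\cc'}-X_{\cc}=(1-q)^2G.
\]
In particular, $\nu(\cc)\le\nu(\cc')$. If $G=0$, then $\cc$ and $\cc'$ have the
same multiset of window sums of each length.
\end{proposition}
\begin{proof}
By \eqref{eq:rho}, the difference is
$\sum_{i,j}(q^{j+w_{i,j}(\cc)}-q^{j+w_{i,j}(\cc')})$. Write
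$y_+:=\max\{y,0\}$. Since $q^n/(1-q)^2=\sum_m(m+1-n)_+q^m$, the quotient of the
difference by $(1-q)^2$ has coefficients
\begin{equation}\label{eq:gm}
 g_m=\sum_{j=1}^{r-1}\sum_{i=0}^{r-1}
 \Bigl(\bigl(m+1-j-w_{i,j}(\cc)\bigr)_+-\bigl(m+1-j-w_{i,j}(\cc')\bigr)_+\Bigr).
\end{equation}
If one vector majorizes another, then every convex function has at least as
large a sum on the first as on the second \cite[Theorem~108]{HLP}. The function
$w\mapsto(t-w)_+$ is convex, so each inner sum in \eqref{eq:gm} is nonnegative.
All terms vanish for $m=0$. For large $m$, each inner sum vanishes because the
window sums of length $j$ add up to $j\ell$. Hence $G\in\MM$, and
$\nu(\cc')-\nu(\cc)=g_1\ge0$.

If $G=0$, then every inner sum vanishes for every $m$. The second differences
of the function $t\mapsto\sum_i(t-w_{i,j})_+$ are the multiplicities of the
window sums. This proves the last assertion.
\end{proof}

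\subsection{The extreme profiles}
Besides the profiles \eqref{eq:extremeprofiles}, we use
\[
 \cc^*:=(\ell-1,1,0,\ldots,0).
\]
The beads of $\bal$ form a maximally even set in the sense of Clough and
Douthett~\cite{CD}. Comparing such sets with others by convexity, one window
length at a time, is also familiar from Hubbard's work~\cite{Hubbard} on
one-dimensional ground states. We include the short argument.

\begin{lemma}\label{lem:extremes}
Every profile satisfies $\vac\trianglelefteq\cc\trianglelefteq\bal$. If
$\nu(\cc)\ge2$, then $\cc^*\trianglelefteq\cc$.
\end{lemma}
\begin{proof}
Fix $1\le j<r$. Each window sum of $\bal$ of length $j$ is
$\lfloor j\ell/r\rfloor$ or $\lceil j\ell/r\rceil$. An integer vector whose
entries differ by at most one is majorized by every integer vector with the
same length and sum. Hence $\cc\trianglelefteq\bal$.

The $k$ largest window sums of $\cc$ of length $j$ add up to at most
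$\min\{k,j\}\ell$. The profile $\vac$ attains all these bounds. The window sums
of $\cc^*$ consist of $j-1$ copies of $\ell$, the numbers $\ell-1$ and $1$, and
zeros. So $\cc^*$ attains the bound for $k\ne j$, and misses it by one for
$k=j$.

It remains to see that $\cc$ misses the bound for $k=j$ when $\nu(\cc)\ge2$.
Otherwise $j$ windows would each contain all its nonzero entries. This is
impossible, because each position lies in exactly $j$ windows, and distinct
positions lie in different sets of windows when $j<r$.
\end{proof}

\section{Profiles with at most two nonzero entries}\label{sec:two}

The coefficient of $q$ in $X_{\cc}$ is $\nu(\cc)-1$. Thus
Theorem~\ref{thm:comparison} does not compare $P_{\cc,L}$ and $P_{\cc',L}$ when
$\nu(\cc')\le2$. We handle this range with an explicit formula. Throughout the
section, $L$ is finite.

\subsection{A factorization}
The vacuum profile has one run of $r$ beads and one run of $\ell$ holes. By
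\eqref{eq:beadhole},
\begin{equation}\label{eq:Rvac}
 R_{\vac}=q[r][\ell],\qquad \rho_{\vac}(m)=\min\{m,r,\ell,d-m\}.
\end{equation}
If $\nu(\cc)=2$, there are two runs of beads, of lengths $a_1\le a_2$, and two
runs of holes, of lengths $b_1\le b_2$. Here $a_1+a_2=r$ and $b_1+b_2=\ell$. We
call $(a_1,a_2;b_1,b_2)$ the \emph{shape} of $\cc$. Such a profile is periodic
exactly when $a_1=a_2$ and $b_1=b_2$.

\begin{lemma}\label{lem:factor}
If $\cc$ has shape $(a_1,a_2;b_1,b_2)$, then
\begin{equation}\label{eq:factor}
 X_{\cc}=X_{\vac}+q(1-q)^2[a_1][a_2][b_1][b_2].
\end{equation}
If $r,\ell\ge3$, then $\rho_{\cc}(2)\ge2$. If in addition $d\ge8$, then
$\rho_{\cc}(3)\ge2$.
\end{lemma}
\begin{proof}
Suppose that the runs occur in the cyclic order $a_1,b_1,a_2,b_2$. Counting
pairs of a bead and a hole by their forward distance gives
\[
 R_{\cc}=q\bigl([a_1][b_1]+[a_2][b_2]
          +q^{b_1+a_2}[a_1][b_2]+q^{b_2+a_1}[a_2][b_1]\bigr).
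\]
With $A:=q^{a_1}+q^{a_2}$ and $B:=q^{b_1}+q^{b_2}$, this expands to
\begin{align}
 q^{-1}(1-q)^2R_{\cc}&=2-A-B+AB-q^\ell A-q^rB+2q^d\label{eq:expanded}\\
 &=(1-q^r)(1-q^\ell)+(1+q^r-A)(1+q^\ell-B).\notag
\end{align}
The result is symmetric in $b_1,b_2$, so it also holds for the other cyclic
order. The last product equals
$(1-q^{a_1})(1-q^{a_2})(1-q^{b_1})(1-q^{b_2})$, which proves \eqref{eq:factor}.

Let $r,\ell\ge3$, so that $a_2,b_2\ge2$. Let $n_k$ count the four run lengths
that equal $k$. Put $p=1$ if $a_1=b_1=1$, and $p=0$ otherwise. From
\eqref{eq:expanded} we read
\[
 \rho_{\cc}(2)=4-n_1\ge2,\qquad \rho_{\cc}(3)=6-2n_1-n_2+p.
\]
The pair $(a_1,a_2)$ contributes three to $2n_1+n_2$ if $r=3$, and at most two
if $r\ge4$. The same holds for $(b_1,b_2)$ and $\ell$. This settles
$r,\ell\ge4$. By symmetry, the remaining case with $d\ge8$ is $r=3$ and
$\ell\ge5$. If $b_1=1$, then $p=1$ and $\rho_{\cc}(3)=2$. If $b_1\ge2$, then
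$(b_1,b_2)$ contributes at most one, and again $\rho_{\cc}(3)\ge2$.
\end{proof}

Formulas \eqref{eq:Rvac} and \eqref{eq:factor} are unchanged when $(r,a_1,a_2)$
and $(\ell,b_1,b_2)$ are interchanged. We use this symmetry twice below.

\subsection{The first step above the vacuum}
The profile $\cc^*$ has shape $(1,r-1;1,\ell-1)$. It is aperiodic unless
$r=\ell=2$.

\begin{proposition}\label{prop:first}
If $(r,\ell)\ne(2,2)$, then $P_{\vac,L}\preceq P_{\cc^*,L}$.
\end{proposition}
\begin{proof}
By symmetry, assume $r\le\ell$. The case $(r,\ell)=(2,3)$ is \eqref{eq:BG}. In
general, \eqref{eq:factor} gives
\[
 X_{\cc^*}-X_{\vac}=q(1-q^{r-1})(1-q^{\ell-1})=q-q^r-q^\ell+q^{d-1},
\]
which is an exchange of type $(r-1,\ell-1)$. Combine this with \eqref{eq:Rvac}.
If $r\ge3$, the coefficient of $q^{r-1}$ in $X_{\cc^*}$ is $r-2$, so
$X_{\cc^*}\succeq q+q^{r-1}$. If $r=2$ and $\ell\ge4$, the coefficient of
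$q^{\ell-1}$ is one, so $X_{\cc^*}\succeq q+q^{\ell-1}$. In both cases
$X_{\cc^*}$ absorbs $(r-1,\ell-1)$ by Lemma~\ref{lem:absorb}. Now apply
Lemma~\ref{lem:periods} and \eqref{eq:PE}.
\end{proof}

\subsection{Equalizing two runs}
We next move one unit from a longer run to the shorter run of the same kind.

\begin{proposition}\label{prop:runs}
Let $\cc$ have shape $(a_1,a_2;b_1,b_2)$. Let $\cc'$ be aperiodic, with shape
\[
 (a_1,a_2;b_1+1,b_2-1)\qquad\text{or}\qquad(a_1+1,a_2-1;b_1,b_2).
\]
Then $P_{\cc,L}\preceq P_{\cc',L}$.
\end{proposition}
\begin{proof}
By symmetry, consider the first shape. Then $e:=b_2-b_1-1\ge1$, so $\cc$ is
aperiodic and $\ell\ge4$. Since
$[b_1+1][b_2-1]-[b_1][b_2]=q^{b_1}[e]$, equation \eqref{eq:factor} gives
\begin{equation}\label{eq:Gruns}
 X_{\cc'}-X_{\cc}=(1-q)^2G,\qquad G=q^{b_1+1}[a_1][a_2][e].
\end{equation}

\medskip\noindent\emph{The case $r=2$.}
Here $a_1=a_2=1$, and the aperiodicity of $\cc'$ forces $e\ge2$. Thus
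\eqref{eq:Gruns} is one exchange of type $(1,e)$. By \eqref{eq:rho},
\[
 X_{\cc}=q[d-1]-q^{b_1+1}-q^{b_2+1},\qquad
 X_{\cc'}=q[d-1]-q^{b_1+2}-q^{b_2}.
\]
We have $2\le e<b_2$, and $e$ differs from at least one of $b_1+1$ and $b_1+2$.
Hence one of these polynomials is $\succeq q+q^e$ and absorbs $(1,e)$.
Lemma~\ref{lem:periods} applies.

\medskip\noindent\emph{The case $(r,\ell)=(3,4)$.}
Here $G=q^2[2]$, so there is one exchange of type $(1,2)$.
Lemma~\ref{lem:factor} gives $X_{\cc}\succeq q+q^2$, and
Lemma~\ref{lem:periods} applies again.

\medskip\noindent\emph{The remaining cases.}
Now $r\ge3$ and $d\ge8$. By Lemma~\ref{lem:factor},
\begin{equation}\label{eq:smallparts}
 \Lambda X_{\cc}\wedge\Lambda X_{\cc'}\succeq q+q^2+q^3.
\end{equation}
This absorbs every layer exchange \eqref{eq:layerstep} except those with
$h=1$. We show that such layers can be merged with others.

List $a_1,a_2,e$ as $\alpha\le\beta\le\gamma$, and note that
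$\gamma\ge a_2\ge2$. The Clebsch--Gordan identity
\begin{equation}\label{eq:CG}
 [m][n]=\sum_{i=0}^{\min\{m,n\}-1}q^i\,[m+n-1-2i]
\end{equation}
writes $[\alpha][\beta]$ as a sum of concentric intervals of distinct lengths
$h$. Apply \eqref{eq:CG} again to each product $[h][\gamma]$. This writes $G$ as
a sum of concentric intervals, which are therefore its layers. An interval of
length one occurs only when $h=\gamma$, and so at most once. When it occurs,
the same product $[\gamma][\gamma]$ also gives an interval of length three. All
the lengths have the same parity. Hence either $G$ has no layer of length one,
or its two highest layers have lengths one and three and all others have length
at least three.

The polynomial $G$ has degree $b_2+r-3\le d-4$. The layers of $\Lambda G$ are
thus the translates of the layers of $G$ by $0,d,\ldots,(L-1)d$. Add them one
period at a time, from the highest down. When the two highest layers of a
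period have lengths one and three, add them in a single step. That step changes
the polynomial by
\[
 (1-q)^2q^u\bigl([3]+q\bigr)=q^u(1-q^2)^2,
\]
so it is an exchange of type $(2,2)$. Every other step has type $(1,h)$ with
$h\ge2$.

All the sets of layers obtained are upper. By Lemma~\ref{lem:layers} and
\eqref{eq:smallparts}, every polynomial in the chain from $\Lambda X_{\cc}$ to
$\Lambda X_{\cc'}$ is $\succeq q+q^2+q^3$. It absorbs both kinds of exchange by
Lemma~\ref{lem:absorb}. Lemma~\ref{lem:exchange} completes the proof.
\end{proof}

\section{The inequalities and their consequences}\label{sec:conclusion}

We now combine the comparison theorem with the two propositions of
Section~\ref{sec:two}. The corollaries follow, together with a statement on
strictness.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The coefficient of $q^n$ in each series is independent of $L$ once $dL\ge n$.
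We may therefore assume that $L$ is finite. Let $G$ be as in
Proposition~\ref{prop:G}, and put $\nu:=\nu(\cc)$ and $\nu':=\nu(\cc')$, so that
$\nu\le\nu'$. If $\nu'=1$, both profiles are rotations of $\vac$ and their
products agree. Assume from now on that $\nu'\ge2$.

We first prove part~(2). Apply Theorem~\ref{thm:comparison} to
$\Lambda R_{\cc}$, $\Lambda R_{\cc'}$, and $\Lambda G$. Here $x_1=\nu$ and
$x'_1=\nu'$. If $\nu\ge2$, its first case applies. If $\nu=1$, then $x_2=2$ by
\eqref{eq:Rvac}, and its second case applies. The first identity in
\eqref{eq:PE} gives the result.

For part~(1), note that $(r,\ell)\ne(2,2)$, since $(1,1)$ is periodic. If
$\nu=1$, Proposition~\ref{prop:first} and Lemma~\ref{lem:extremes} allow us to
replace $\cc$ by $\cc^*$. So assume $\nu\ge2$.

Suppose that $\nu'\ge3$, which forces $r,\ell\ge3$. Apply
Theorem~\ref{thm:comparison} to $\Lambda X_{\cc}$, $\Lambda X_{\cc'}$, and
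$\Lambda G$. Now $x_1=\nu-1$ and $x'_1=\nu'-1\ge2$. If $\nu\ge3$, the first case
applies. If $\nu=2$, then $x_2=\rho_{\cc}(2)-1\ge1$ by Lemma~\ref{lem:factor},
and the second case applies.

Finally, suppose that $\nu=\nu'=2$, with shapes $(a_1,a_2;b_1,b_2)$ and
$(a'_1,a'_2;b'_1,b'_2)$. The largest entry of $\cc$ is $b_2$, so majorization
for $j=1$ gives $b_2\ge b'_2$. The longest cyclic block of zeros in $\cc$ has
length $a_2-1$. By majorization, the smallest window sum of $\cc$ of any length
is at most that of $\cc'$. Thus $\cc$ has a block of $j$ zeros whenever $\cc'$
does, and $a_2\ge a'_2$. We can therefore pass from the first shape to the
second by the steps of Proposition~\ref{prop:runs}. A periodic shape admits no
further step, so all shapes along the way are aperiodic. By \eqref{eq:factor},
the product depends only on the shape. The proposition now gives
$P_{\cc,L}\preceq P_{\cc',L}$.
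\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:extremes}]
A profile made of $k$ copies of a shorter one has $k\mid r$ and $k\mid\ell$.
Hence all profiles are aperiodic when $\gcd(r,\ell)=1$. The inequalities follow
from Theorem~\ref{thm:main} and Lemma~\ref{lem:extremes}.

An infinite product $\prod_m(1-q^m)^{-x_m}$ determines its exponents. If the
lower bound is attained, then $\nu(\cc)=\rho_{\cc}(1)=1$, so $\cc$ is a rotation
of $\vac$. If the upper bound is attained, then $G=0$ in
Proposition~\ref{prop:G} for the pair $\cc\trianglelefteq\bal$. Hence
$|w_{i,j}(\cc)-j\ell/r|<1$ for all $i,j$. The periodic sequence
$y_i:=c_0+\cdots+c_{i-1}-i\ell/r$ therefore varies by less than one. Rotate
$\cc$ so that $y_0=0$ is its largest term. Then
$c_0+\cdots+c_{i-1}=\lfloor i\ell/r\rfloor$ for all $i$, and $\cc=\bal$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rankthree}]
For $r=3$, the window sums of length two are the numbers $\ell-c_i$. The map
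$c\mapsto\ell-c$ preserves majorization, so $\cc\trianglelefteq\cc'$. A periodic
profile of rank three is constant. The profile $\cc'$ is not constant, and
neither is a profile that majorizes it. Apply Theorem~\ref{thm:main}(1).
\end{proof}

When a third part of size one is available, the bound \eqref{eq:lowerbound}
determines exactly which coefficients agree.

\begin{corollary}\label{cor:strict}
Let $\cc\trianglelefteq\cc'$ be aperiodic, with $\nu(\cc)\ge4$ and
$P_{\cc}\ne P_{\cc'}$. Let $n_0$ be the least $m$ for which \eqref{eq:gm} is
nonzero. For $1\le L\le\infty$, the coefficient of $q^n$ in
$P_{\cc',L}-P_{\cc,L}$ is zero for $n<n_0$ and positive for $n\ge n_0$.
\end{corollary}
\begin{proof}
We may take $L$ finite. The polynomials $\Lambda X_{\cc}$ and $\Lambda X_{\cc'}$
agree below degree $n_0$, and so do their products. Both polynomials are
$\succeq3q$. Hence \eqref{eq:lowerbound} gives
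$P_{\cc',L}-P_{\cc,L}\succeq q^{n_0}/(1-q)$.
\end{proof}

\section{A finite example in rank four}\label{sec:example}

We follow the proof for $(r,\ell)=(4,5)$, $L=1$, and the profiles
$\cc=(2,0,3,0)$ and $\bal=(1,1,1,2)$. Write a polynomial $X$ as its coefficient
vector $(x_1,\ldots,x_8)$. Then
\[
 X_{\cc}=(1,3,2,0,0,2,3,1),\qquad X_{\bal}=(3,0,2,1,1,2,0,3),
\]
and $G=2q+q^2+q^5+2q^6$. Since $x_1=1$, we start with the exchange from
Theorem~\ref{thm:comparison}(2), where $v=1$. The three layers of $G-q$ give the
other steps.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|c|c|}
\hline
Step & Interval & Exchange of parts & Resulting polynomial\\\hline
$1$ & $\{1\}$ & $2,2\to1,3$ & $(2,1,3,0,0,2,3,1)$\\\hline
$2$ & $\{6\}$ & $7,7\to6,8$ & $(2,1,3,0,0,3,1,2)$\\\hline
$3$ & $\{1,2\}$ & $2,3\to1,4$ & $(3,0,2,1,0,3,1,2)$\\\hline
$4$ & $\{5,6\}$ & $6,7\to5,8$ & $(3,0,2,1,1,2,0,3)$\\\hline
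\end{tabular}
\end{center}
Let $Z_k$ be the coefficientwise maximum of the polynomials before and after
step $k$. Equation \eqref{eq:difference} gives the manifestly nonnegative
expansion
\begin{align*}
 P_{\bal,1}-P_{\cc,1}={}&q\,\E[Z_1-2q]+q^6\,\E[Z_2-2q]\\
 &+(q+q^2)\,\E[Z_3-2q]+(q^5+q^6)\,\E[Z_4-2q].
\end{align*}
The right side begins $2q+2q^2+6q^3+10q^4+19q^5$. This matches the direct
expansions
\begin{align*}
 P_{\bal,1}&=1+3q+6q^2+12q^3+22q^4+37q^5+\cdots,\\
 P_{\cc,1}&=1+q+4q^2+6q^3+12q^4+18q^5+\cdots.
\end{align*}

\end{document}
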